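\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Ss}{{\mathbb{S}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The monodromy map of the second order ODE \\ in amplitude coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The monodromy of the equation $-v'' + qv = 0$ on $[0,2\pi]$ is an element
$\mu(q)$ of the universal cover of $SL(2,\RR)$.
A theorem of Burghelea, Saldanha and Tomei says that, on every Sobolev space
of potentials $H^p([0,2\pi])$ or $H^p(\Ss^1)$, a global change of variables
turns $\mu$ into a projection whose fiber is a Hilbert space.
We give a short proof.
The classical substitution $q = u'' + (u')^2 - e^{-4u}$, $u(0) = u'(0) = 0$,
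is a diffeomorphism, and after it the three coordinates of $\mu$ are
$\int_0^{2\pi} e^{-2u}\,dt$, $u(2\pi)$ and $u'(2\pi)$.
The independent variable is never changed, one argument covers all the spaces,
and the resulting change of variables is real analytic.
\end{abstract}

\medbreak

{\noindent\bf Keywords:} Sturm-Liouville, monodromy, Ermakov-Pinney equation,
Iwasawa decomposition.

\smallbreak

{\noindent\bf MSC-class:} 34B05; 34B24; 46T05.

\section{Introduction}

Fix an integer $p \ge 0$.
Write $H^p = H^p([0,2\pi])$ for the real Sobolev space, so that $H^0 = L^2$,
and $H^p(\Ss^1) \subset H^p$ for the closed subspace on which
$q^{(j)}(0) = q^{(j)}(2\pi)$ for $0 \le j < p$.
To a potential $q \in H^p$ we attach the solutions $v_1, v_2$ of
$-v'' + qv = 0$ normalized by
\[ \Phi(0) = I, \qquad \text{where} \quad
\Phi = \begin{pmatrix} v_1 & v_2 \\ v_1' & v_2' \end{pmatrix}. \]
The path $\Phi$ runs in $SL(2,\RR)$.
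Lift it to a path $\tilde\Phi$ in the universal cover $G$,
starting at the identity.
The endpoint $\mu(q) = \tilde\Phi(2\pi)$ is the {\it monodromy} of $q$.

Let $G_0 \subset G$ be the open half-space on which the Iwasawa angle is
positive (see section \ref{sec:G}), and let $\HH$ be a real separable Hilbert
space of infinite dimension. We prove the following result.

\begin{theo}
\label{theo:main}
Let $X$ be $H^p([0,2\pi])$ or $H^p(\Ss^1)$, $p \ge 0$.
There is a real analytic diffeomorphism $\Psi: G_0 \times \HH \to X$
with $\mu(\Psi(g,h)) = g$ for all $g \in G_0$ and $h \in \HH$.
\end{theo}

With ``smooth'' in place of ``real analytic'', this is the main theorem of
Burghelea, Saldanha and Tomei (theorems 1 and 3 in \cite{BST}).
It implies that $\mu(X) = G_0$ and that, for any $S \subset G_0$,
the pairs $(X, \mu^{-1}(S))$ and $(G_0,S) \times \HH$ are diffeomorphic.
This is how \cite{BST} reduces the study of potentials with a periodic
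solution, and of other boundary value problems, to geometry in dimension three.

The proof in \cite{BST}, which is recalled in \cite{BST2} and is the only one
we know, rests on the {\it Kepler transform}.
The plane curve $(v_1,v_2)$ is reparametrized by its polar angle,
and $q$ is encoded by a function on an interval whose length depends on $q$.
One must then recover the time variable, follow Sobolev classes through the
reparametrization and, in the periodic case, transport the endpoint conditions
to the new variable.

We keep time as the parameter and use as unknown the logarithm of the
amplitude, $u = \frac12 \log(v_1^2 + v_2^2)$. It ranges over the linear space
\[ U = \{ u \in H^{p+2} \;|\; u(0) = u'(0) = 0 \}, \]
with no further constraint, and in Iwasawa coordinates
\[ q = u'' + (u')^2 - e^{-4u}, \qquad
\mu(q) = \left( \int_0^{2\pi} e^{-2u}\,dt,\; u(2\pi),\; u'(2\pi) \right). \]
Two coordinates of $\mu$ are linear in $u$ and the remaining one is monotone.
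The theorem follows almost at once.
Staying in the time variable also settles the smoothness of $\Psi$,
which is a real difficulty for the Kepler transform:
that transform is not differentiable for the Sobolev norms.

The formula for $q$ is old. For $r = e^u$ it reads $r'' = qr + r^{-3}$,
the equation of Ermakov, Milne and Pinney (\cite{Ermakov}, \cite{Milne},
\cite{Pinney}).
Written in terms of the polar angle, it is the Schwarzian formula for a Hill
potential familiar from the study of Virasoro orbits
(see section 3.1 of \cite{AM}).
Related Riccati maps have served as global analytic changes of variable for
potentials in \cite{KT} and \cite{IK}.
From \cite{BST} we borrow three ideas, though no results:
reading $\mu$ in Iwasawa coordinates, solving endpoint conditions one
derivative at a time, and adjusting the integral of an exponential by adding
to the exponent a multiple of a polynomial bump.
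Our contribution is to apply these ideas to $u$,
which makes the Kepler transform unnecessary.

Section \ref{sec:G} fixes coordinates on $G$ and section \ref{sec:Q} studies
the substitution $u \mapsto q$.
In section \ref{sec:global} we prove theorem \ref{theo:jets},
which contains all cases of theorem \ref{theo:main}.
Section \ref{sec:kepler}, on which nothing else depends,
justifies the above remark about differentiability.

\section{Iwasawa coordinates}
\label{sec:G}

The first row of a matrix in $SL(2,\RR)$ can be written as
$e^a(\cos\theta, \sin\theta)$, and it determines the second row up to adding a
multiple of the first. Hence
\begin{equation}
\Pi(\theta,a,b) =
\begin{pmatrix} e^a & 0 \\ b e^a & e^{-a} \end{pmatrix}
\begin{pmatrix} \cos\theta & \sin\theta \\
-\sin\theta & \cos\theta \end{pmatrix}
\label{eq:Pi} \end{equation}
induces an analytic diffeomorphism from $(\RR/2\pi\ZZ) \times \RR^2$ to
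$SL(2,\RR)$, and $\Pi: \RR^3 \to SL(2,\RR)$ is the universal covering.
We identify $G$ with $\RR^3$, the identity being the origin, and set
\[ G_0 = \{ (\theta,a,b) \;|\; \theta > 0 \}. \]
In \cite{BST} the set $G_0$ is defined with the rotation as the left factor.
The set is the same: with either order, $\{\theta = 0\}$ is the connected lower
triangular subgroup of $G$, and $G_0$ is the component of its complement which
contains the rotations with $\theta > 0$.

\section{Monodromy and the amplitude}
\label{sec:Q}

From now on, analytic means real analytic. We need three textbook facts.
\begin{enumerate}[(a)]
\item For $k \ge 1$, $H^k$ is a Banach algebra, continuously included in
$C^{k-1}([0,2\pi])$.
In particular $u \mapsto e^u$, an everywhere convergent power series,
is an analytic map from $H^k$ to itself.
\item For $f_0, f_1 \in H^p$, the map
$w \mapsto (w'' + f_1 w' + f_0 w,\, w(0),\, w'(0))$ is an isomorphism from
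$H^{p+2}$ to $H^p \times \RR^2$.
This is existence, uniqueness and regularity for the linear initial value
problem.
\item An analytic bijection between open subsets of Banach spaces whose
derivative is invertible at every point has an analytic inverse.
This is the inverse function theorem (\cite{BT}, chapter 4).
\end{enumerate}

\begin{prop}
\label{prop:Q}
The map $Q: U \to H^p$, $Q(u) = u'' + (u')^2 - e^{-4u}$,
is an analytic diffeomorphism, and
\begin{equation}
\mu(Q(u)) = (\Theta(u), u(2\pi), u'(2\pi)), \qquad
\Theta(u) = \int_0^{2\pi} e^{-2u}\,dt.
\label{eq:mu} \end{equation}
\end{prop}

\begin{proof}
Given $u \in U$, put $\theta(t) = \int_0^t e^{-2u}$ and $z = e^{u + i\theta}$.
Then
\[ z' = (u' + i e^{-2u})\, z, \qquad z'' = Q(u)\, z, \qquad
z(0) = 1, \qquad z'(0) = i. \]
So $z = v_1 + i v_2$ for the potential $Q(u)$.
In particular $u = \log|z|$ is determined by $Q(u)$, and $Q$ is injective.
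The rows of $\Phi$, read as complex numbers, are $z = e^u e^{i\theta}$ and
$z' = (u' e^u + i e^{-u}) e^{i\theta}$, which by \eqref{eq:Pi} means that
$\Phi = \Pi(\theta, u, u')$.
The path $(\theta,u,u')$ is continuous and starts at the origin,
so it is $\tilde\Phi$. This proves \eqref{eq:mu}.

To see that $Q$ is onto, take $q \in H^p$ and let $z = v_1 + i v_2$,
a function of class $H^{p+2}$.
Since $\im(\bar z z') = \det\Phi = 1$, it has no zeros.
Thus $z = e^{u + i\theta}$, where $u + i\theta = \int_0^t z'/z$ is of class
$H^{p+2}$.
From $z'(0)/z(0) = i$ we get $u \in U$, and
$\theta' = \im(z'/z) = |z|^{-2} = e^{-2u}$.
The previous paragraph therefore applies to this $z$ and gives
$q = z''/z = Q(u)$.

Finally, $Q$ is analytic by (a). Its derivative
\[ DQ(u)\, w = w'' + 2u'w' + 4e^{-4u} w \]
is an isomorphism from $U$ to $H^p$ by (b), so $Q^{-1}$ is analytic by (c).
\end{proof}

\section{Global coordinates for potentials}
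\label{sec:global}

We straighten the monodromy and the endpoint data of $q$ together. Let
\[ J(q) = \left( q(0), \ldots, q^{(p-1)}(0);\;
q(2\pi), \ldots, q^{(p-1)}(2\pi) \right) \in \RR^{p} \times \RR^p; \]
for $p = 0$ the list is empty. Let
\[ K = \left\{ h \in H^{p+2} \;\Big|\;
h^{(j)}(0) = h^{(j)}(2\pi) = 0 \text{ for } 0 \le j \le p+1, \;
\int_0^{2\pi} h\,dt = 0 \right\}, \]
a closed subspace of finite codimension in $H^{p+2}$.

\begin{theo}
\label{theo:jets}
There is a map $\eta: H^p \to K$ for which
\[ (\mu, J, \eta): H^p \to G_0 \times \RR^{2p} \times K \]
is an analytic diffeomorphism.
\end{theo}

\begin{proof}
By proposition \ref{prop:Q} we may work in $U$, with $q = Q(u)$.
We choose linear coordinates on $U$ and then make two replacements.

Write $x_j = u^{(j)}(0)$ and $y_j = u^{(j)}(2\pi)$, so that $x_0 = x_1 = 0$,
and set $x = (x_2, \ldots, x_{p+1})$, $y = (y_0, \ldots, y_{p+1})$.
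Let $P_{x,y}$ be the Hermite polynomial of degree at most $2p+3$ with these
derivatives at $0$ and $2\pi$, and let $\beta(t) = t^{p+2}(2\pi - t)^{p+2}$.
Subtracting from $u$ first $P_{x,y}$ and then the multiple of $\beta$ which
leaves integral zero, we obtain a unique decomposition
\[ u = P_{x,y} + c\,\beta + h, \qquad c \in \RR, \quad h \in K. \]
The map $u \mapsto (x,y,c,h)$ is a linear isomorphism from $U$ to
$\RR^p \times \RR^{p+2} \times \RR \times K$.

{\it First replace $c$ by $\Theta$.}
The function $\Theta$ is analytic by (a). As $\beta > 0$ on $(0,2\pi)$,
\[ \frac{\partial\Theta}{\partial c} = -2\int_0^{2\pi} \beta\, e^{-2u}\,dt < 0,
\qquad \lim_{c \to -\infty} \Theta = +\infty, \qquad
\lim_{c \to +\infty} \Theta = 0, \]
the limits following from monotone and dominated convergence.
Hence $(x,y,c,h) \mapsto (x,y,\Theta,h)$ is a bijection onto
$\RR^p \times \RR^{p+2} \times (0,+\infty) \times K$ with invertible
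derivative. By (c) it is an analytic diffeomorphism.

{\it Next replace $(x,y)$ by $(y_0,y_1,J)$.}
Differentiating $q = u'' + (u')^2 - e^{-4u}$ gives
$q^{(j)} = u^{(j+2)} + F_j(u, \ldots, u^{(j+1)})$ for $0 \le j < p$,
with $F_j: \RR^{j+2} \to \RR$ analytic. At the endpoints,
\begin{equation}
\begin{aligned}
q^{(j)}(0) &= x_{j+2} + F_j(x_0, \ldots, x_{j+1}), \\
q^{(j)}(2\pi) &= y_{j+2} + F_j(y_0, \ldots, y_{j+1}).
\end{aligned}
\label{eq:triangular} \end{equation}
Given $y_0$, $y_1$ and the left hand sides, these equations yield
$x_{j+2}$ and $y_{j+2}$ for $j = 0, 1, \ldots, p-1$ in turn, by subtraction.
So $(x,y) \mapsto (y_0,y_1,J)$ is an analytic diffeomorphism of $\RR^{2p+2}$.

We have arrived at the global coordinates $(\Theta, y_0, y_1, J, h)$.
By \eqref{eq:mu} the first three are $\mu(q)$. Set $\eta(q) = h$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:main}]
We have $X = J^{-1}(V)$, where $V$ is all of $\RR^p \times \RR^p$ for
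$X = H^p([0,2\pi])$ and is the diagonal for $X = H^p(\Ss^1)$.
Thus $(\mu,J,\eta)$ restricts to an analytic diffeomorphism from $X$ to
$G_0 \times (V \times K)$.
Identify the Hilbert space $V \times K$ with $\HH$ and let $\Psi$ be the
inverse of this restriction.
\end{proof}

The same words apply to any other linear subspace $V \subset \RR^{2p}$.
Also, $\Psi$ is explicit up to one monotone scalar equation.
For instance, if $p = 0$, $g = (\theta,a,b)$ and $s = t/(2\pi)$, then
$\Psi(g,h) = Q(u)$ with
\[ u = a\,s^2(3 - 2s) + 2\pi b\, s^2(s-1) + c\, t^2(2\pi - t)^2 + h, \]
where $c$ is the only real number for which
$\int_0^{2\pi} e^{-2u}\,dt = \theta$.

\section{Comparison with the Kepler transform}
\label{sec:kepler}

In \cite{BST} a potential is encoded by a number $\theta_M > 0$ and a positive
function $\rho$ on $[0,\theta_M]$ with $\rho(0) = 1$, $\rho'(0) = 0$ and
integral $2\pi$. In our notation, $\theta_M = \Theta(u)$ and
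$\rho \circ \theta = e^{2u}$. The potential is recovered from
\[ t = \int_0^{\theta(t)} \rho, \qquad
q(t) = \frac{2\rho\rho'' - 3(\rho')^2 - 4\rho^2}{4\rho^4}(\theta(t)). \]
Here $\rho''$ is composed with a function which itself depends on $\rho$,
and this destroys differentiability.

Indeed, let $p = 0$ and take $\rho$ of class $C^1$ and piecewise smooth,
with a single jump of $\rho''$ at an interior point $\theta_\ast$.
Let $\chi$ be smooth, with compact support in $(0,\theta_M)$,
$\int_0^{\theta_\ast} \chi = 1$ and $\int_0^{\theta_M} \chi = 0$.
For small $\epsilon$, the functions $\rho + \epsilon\chi$ encode potentials
$q_\epsilon$, all with the same monodromy.
The jump of $q_\epsilon$ occurs at time $t_\ast + \epsilon$, where
$t_\ast = \int_0^{\theta_\ast} \rho$.
Between $t_\ast$ and $t_\ast + \epsilon$, the function $|q_\epsilon - q_0|$ is
uniformly close to the size of the jump of $q_0$. Therefore
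\[ \| q_\epsilon - q_0 \|_{L^2} \ge C |\epsilon|^{1/2} \]
for some $C > 0$, and $\epsilon \mapsto q_\epsilon$ is not differentiable
at $0$.
For fixed monodromy, the fiber coordinate in the arXiv version of \cite{BST} is
a continuous affine function of $\log\rho \in H^2([0,\theta_M])$,
so it depends smoothly on $\epsilon$.
The particular map $\Psi$ constructed there for $p = 0$ is thus not
differentiable. The theorem stated in \cite{BST} is nevertheless correct,
as theorem \ref{theo:main} shows.

\begin{thebibliography}{9}

\bibitem{AM}
A.~Alekseev and E.~Meinrenken,
{\it On the coadjoint Virasoro action},
arXiv:2211.06216.

\bibitem{BT}
B.~Buffoni and J.~Toland,
{\it Analytic Theory of Global Bifurcation: An Introduction},
Princeton University Press, 2003.

\bibitem{BST}
D.~Burghelea, N.~C.~Saldanha and C.~Tomei,
{\it The topology of the monodromy map of the second order ODE},
arXiv:math/0507120.

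\bibitem{BST2}
D.~Burghelea, N.~C.~Saldanha and C.~Tomei,
{\it The geometry of the critical set of nonlinear periodic Sturm-Liouville
operators},
arXiv:0707.1256.

\bibitem{Ermakov}
V.~P.~Ermakov,
{\it Second order differential equations: conditions of complete
integrability} (Kiev, 1880),
English translation in Appl. Anal. Discrete Math. 2 (2008), 123--145.

\bibitem{IK}
H.~Isozaki and E.~L.~Korotyaev,
{\it Global transformations preserving spectral data},
arXiv:1307.1924.

\bibitem{KT}
T.~Kappeler and P.~Topalov,
{\it Riccati map on $L^2_0(\mathbb{T})$ and its applications},
J. Math. Anal. Appl. 309 (2005), 544--566.

\bibitem{Milne}
W.~E.~Milne,
{\it The numerical determination of characteristic numbers},
Phys. Rev. 35 (1930), 863--867.

\bibitem{Pinney}
E.~Pinney,
{\it The nonlinear differential equation $y'' + p(x)y + cy^{-3} = 0$},
Proc. Amer. Math. Soc. 1 (1950), 681.

\end{thebibliography}

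\end{document}
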